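\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,slashed}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{The Black Box Neutrino Mass for All Point-Like\\ Double Beta Decay Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Operators that cause neutrinoless double beta decay also induce a Majorana neutrino mass. The value usually quoted for this black box mass, about $10^{-28}$~eV, comes from one operator and a gauge-dependent diagram. We derive the gauge-independent, renormalized four-loop mass for all 24 point-like operators. To leading order in the light fermion masses it is non-zero for ten of them and is obtained in closed form, with a scheme-independent leading logarithm. Two operators with the same decay rate give masses that differ by a factor $4\times10^{17}$, and the larger one exceeds the quoted value by about fifteen orders of magnitude. We also calculate a finite contribution from the QCD vacuum. It survives for massless quarks and, to leading order in $1/N_c$, is fixed by the $\pi^+$--$\pi^0$ mass difference.
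\end{abstract}

\section{Introduction to the black box mass}

Neutrinoless double beta decay,
\begin{equation}
(Z,A)\to(Z+2,A)+2e^- \qquad (0\nu\beta\beta)\,,
\end{equation}
changes lepton number by two units. Whatever its mechanism, the legs of the amplitude $dd\to uuee$ can be closed with two $W$ bosons to give a Majorana mass term for the electron neutrino,
\begin{equation}\label{eq:mass}
\mathcal L_{\rm mass}=-\tfrac12\,\delta m_\nu\,\bar\nu_L\nu_L^c+\text{h.c.}
\end{equation}
This is the Schechter--Valle or black box theorem \cite{SV,Takasugi}. For reviews of the decay, see \cite{reviews}.

Duerr, Lindner and Merle \cite{DLM} evaluated the four-loop diagram for two point-like operators. They found zero for $J_LJ_Lj_L$ and $5\times10^{-28}$~eV for $J_R^\mu J_{\mu R}j_L$ (the notation is given below). The account in \cite{Duerr} quotes $9.4\times10^{-25}$~eV for the latter. Liu, Zhang and Zhou \cite{LZZ} re-evaluated the same expression and obtained $|\delta m_\nu|<7.43\times10^{-29}$~eV. These calculations use free quarks and Feynman gauge without Goldstone bosons. For general operators we know only of power-counting estimates \cite{dGJ,dGHKS} and classifications by loop order \cite{Helo,Esser}.

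Here we first solve the four-loop problem for the whole set of point-like operators. The result is Eq.~\eqref{eq:master}, evaluated in Table~\ref{tab}. We then replace the free quark loops by QCD correlation functions, which leads to Eq.~\eqref{eq:chiralmass}.

\section{On the size of the black box mass for all point-like operators}

We start from the Lagrangian of \cite{Pas},
\begin{equation}\label{eq:L}
\mathcal L=\frac{G_F^2}{2m_p}\left(\epsilon_1JJj+\epsilon_2J^{\mu\nu}J_{\mu\nu}j+\epsilon_3J^\mu J_\mu j+\epsilon_4J^\mu J_{\mu\nu}j^\nu+\epsilon_5J^\mu Jj_\mu\right)+\text{h.c.}
\end{equation}
With $X\in\{L,R\}$, $P_{R,L}=\frac12(1\pm\gamma_5)$, $\sigma^{\mu\nu}=\frac i2[\gamma^\mu,\gamma^\nu]$ and $e^c=C\bar e^T$, the currents are
\begin{equation}
J_X=2\bar uP_Xd,\quad J_X^\mu=2\bar u\gamma^\mu P_Xd,\quad J_X^{\mu\nu}=2\bar u\sigma^{\mu\nu}P_Xd,\quad
j_X=2\bar eP_Xe^c,\quad j^\mu=\bar e\gamma^\mu\gamma_5e^c .
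\end{equation}
Superscripts on $\epsilon_i$ list the chiralities of the currents in order. The product $J_L^{\mu\nu}J_{\mu\nu R}$ vanishes, and $LR$ and $RL$ are counted once for $\epsilon_{1,3}$. This leaves $6+4+6+4+4=24$ operators.

As in \cite{DLM,LZZ}, $\delta m_\nu$ is the zero-momentum self-energy generated by Eq.~\eqref{eq:L} alone. All other renormalized lepton number violating couplings are thus set to zero at a scale $\mu$.

\subsection{The diagrams and their gauge independence}

To make Eq.~\eqref{eq:L} gauge invariant, we read $u_L$, $d_L$ and $e_L$ as $\sqrt2\tilde H^\dagger q_L/v$, $\sqrt2H^\dagger q_L/v$ and $\sqrt2H^\dagger l_L/v$, where $q_L$ and $l_L$ are the corresponding doublets. In unitary gauge this adds only vertices with physical Higgs bosons. The operator $J_R^\mu J_{\mu R}j_L$ contains only right-handed fields and is invariant as it stands.

Write $H=U\,(0,v+h)^T/\sqrt2$ with $U\in SU(2)$, and rotate all fermion doublets by $U^\dagger$. The Goldstone bosons $\phi$ then disappear from the black box and from the Yukawa couplings. To first order in the boson fields, the charged currents couple to $W_\mu^\pm+\partial_\mu\phi^\pm/M_W$.

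Consider a connected two-point diagram with one black box, from which $n_h$ Higgs lines emerge, and with other vertices of valences $n_i\geq3$. Its number of loops is
\begin{equation}
2+\tfrac12n_h+\tfrac12\sum_i(n_i-2)\,.
\end{equation}
Removing the two electrons and the two up quarks takes at least two leptonic and two quark charged-current vertices. There are therefore at least four loops. There are exactly four only if these vertices are cubic, no others occur, and $n_h=0$. By charge conservation, each boson line then joins a lepton vertex to a quark vertex.

Every four-loop diagram thus consists of two two-loop \emph{wings} that touch only at the black box. Each wing turns one triple $\bar u\,d\,\bar e$ into $\bar\nu_L$. This factorization was noticed for the $W$ diagram in \cite{DLM}.

Let $T_{\alpha\beta}=g_{\alpha\beta}-k_\alpha k_\beta/k^2$. In an $R_\xi$ gauge the $W$ and Goldstone lines add up to $-i\Delta_{\alpha\beta}$, with
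\begin{align}
\Delta_{\alpha\beta}&=\left[\frac{T_{\alpha\beta}}{k^2-M_W^2}+\frac{\xi\,k_\alpha k_\beta}{k^2(k^2-\xi M_W^2)}\right]-\frac{k_\alpha k_\beta}{M_W^2(k^2-\xi M_W^2)}
=\frac{T_{\alpha\beta}}{k^2-M_W^2}-\frac{k_\alpha k_\beta}{k^2M_W^2}\,.\label{eq:prop}
\end{align}
The parameter $\xi$ cancels in the integrand of each wing, for every operator.

\subsection{Calculation of the wings}

For a Dirac matrix $\Gamma$, define
\begin{equation}
\Pi^\beta[\Gamma](k)=i\int d^4y\,e^{iky}\,\langle0|T\,(\bar d\gamma^\beta P_Lu)(y)\,(\bar u\Gamma d)(0)|0\rangle\,.
\end{equation}
A wing makes the replacement $(\bar u\Gamma d)\,\bar e\to\bar\nu_L\,w[\Gamma]$, where the Feynman rules give
\begin{equation}\label{eq:wing}
\bar\nu_L\,w[\Gamma]=\frac{ig^2V_{ud}^*}{2}\int\frac{d^4k}{(2\pi)^4}\,\bar\nu_L\gamma^\alpha\,\frac{m_e-\slashed k}{k^2-m_e^2}\,\Delta_{\alpha\beta}\,\Pi^\beta[\Gamma]\,.
\end{equation}
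Lorentz invariance and $\bar\nu_L\gamma_5=\bar\nu_L$ fix its form:
\begin{equation}\label{eq:form}
w[P_X]=s_X\,,\qquad w[\gamma^\mu P_X]=a_X\gamma^\mu,\qquad w[\sigma^{\mu\nu}P_X]=t_X\sigma^{\mu\nu},\qquad t_L=0\,.
\end{equation}
The last equation holds because $\sigma^{\mu\nu}P_L$ and $\bar\nu_L\sigma^{\mu\nu}$ have opposite duality.

For free quarks with $N_c$ colors,
\begin{equation}
\Pi^\beta[\Gamma]=iN_c\int\frac{d^4p}{(2\pi)^4}\,\frac{\Tr[\gamma^\beta P_L(\slashed p+m_u)\Gamma(\slashed p-\slashed k+m_d)]}{(p^2-m_u^2)\,((p-k)^2-m_d^2)}\,.
\end{equation}
We drop the light masses in all denominators. No infrared divergence results, and the relative error is of order $m^2/M_W^2$ up to logarithms, where $m$ is a light mass. With $Q^2=-k^2$ and $\ell=\ln(\mu^2/Q^2)$, one has, up to polynomials in $k$,
\begin{equation}
\int\frac{d^4p}{(2\pi)^4}\frac{\{1,\;p^\mu,\;p^\mu p^\nu\}}{p^2(p-k)^2}=\frac{i\ell}{16\pi^2}\left\{1,\;\frac{k^\mu}2,\;\frac{k^\mu k^\nu}3-\frac{k^2g^{\mu\nu}}{12}\right\}.
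\end{equation}
We choose the counterterm of the quark loop to remove these polynomials. Writing $c=N_c\ell/16\pi^2$, the traces give
\begin{align}
\Pi^\beta[\gamma^\mu P_R]&=-2c\,m_um_d\,g^{\beta\mu},&
\Pi^\beta[\gamma^\mu P_L]&=\tfrac23c\,Q^2\,T^{\beta\mu},\nonumber\\
\Pi^\beta[P_R]&=-c\,m_d\,k^\beta,&
\Pi^\beta[P_L]&=c\,m_u\,k^\beta,\label{eq:bubbles}\\
\Pi^\beta[\sigma^{\mu\nu}P_R]&=-\tfrac12c\,m_d\Tr[\gamma^\beta\slashed k\sigma^{\mu\nu}P_R]\,.\nonumber
\end{align}

In the remaining integral we drop the pure power divergences $\int dQ^2\,Q^{2n}\ell$ with $n\geq0$, as dimensional regularization would. We remove the logarithmic divergence by subtracting the asymptotic term $\ell/Q^2$ for $Q>\mu$. These subtractions contain no logarithm of a mass and correspond to local counterterms. The two other subgraphs of a wing consist of one quark, the electron and the boson. Their counterterms multiply a light-quark tadpole, which vanishes to our accuracy. All spinor algebra stays four-dimensional.

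The longitudinal term of Eq.~\eqref{eq:prop} has no massive pole, so it gives only pure powers. After Wick rotation, what remains is
\begin{equation}\label{eq:euclid}
\bar\nu_L\,w[\Gamma]=-\frac{g^2V_{ud}^*}{32\pi^2}\int_0^\infty\frac{dQ^2}{Q^2+M_W^2}\,\Big\langle\bar\nu_L\gamma^\alpha(m_e-\slashed k)\,T_{\alpha\beta}\,\Pi^\beta[\Gamma]\Big\rangle ,
\end{equation}
where the brackets denote the angular average. We use
\begin{equation}
\langle T^{\alpha\beta}\rangle=\tfrac34g^{\alpha\beta},\qquad
\langle k^\alpha k^\beta\rangle=-\tfrac14Q^2g^{\alpha\beta},\qquad
\gamma_\beta\gamma_\rho\Tr[\gamma^\beta\gamma^\rho\sigma^{\mu\nu}P_R]=-8\sigma^{\mu\nu}P_R\,.
\end{equation}
For $\Gamma=\gamma^\mu P_R$, $\gamma^\mu P_L$ and $\sigma^{\mu\nu}P_R$, the average in Eq.~\eqref{eq:euclid} is then, respectively,
\begin{equation}
-\tfrac32c\,m_em_um_d\,\bar\nu_L\gamma^\mu,\qquad \tfrac12c\,m_eQ^2\,\bar\nu_L\gamma^\mu,\qquad c\,m_dQ^2\,\bar\nu_L\sigma^{\mu\nu}.
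\end{equation}
Since $Q^2/(Q^2+M_W^2)=1-M_W^2/(Q^2+M_W^2)$, a single subtracted integral is needed:
\begin{align}
F&=\int_0^\infty dQ^2\,\ell\left[\frac1{Q^2+M_W^2}-\frac{\theta(Q^2-\mu^2)}{Q^2}\right]\nonumber\\
&=-\mathrm{Li}_2\Big(-\frac{\mu^2}{M_W^2}\Big)-\mathrm{Li}_2\Big(-\frac{M_W^2}{\mu^2}\Big)
=\frac{\lambda^2}2+\frac{\pi^2}6\,,\qquad \lambda=\ln\frac{\mu^2}{M_W^2}\,.
\end{align}
The wings are therefore
\begin{equation}\label{eq:wings}
a_R=3\kappa\,m_em_um_d\,,\qquad a_L=\kappa\,m_eM_W^2\,,\qquad t_R=2\kappa\,m_dM_W^2\,,\qquad
\kappa=\frac{N_c\,g^2V_{ud}^*F}{4(16\pi^2)^2}\,.
\end{equation}

The scalar wings vanish at this order. For any quark masses $\Pi^\beta[P_X]$ is proportional to $k^\beta$, so only the longitudinal term of Eq.~\eqref{eq:prop} acts on it. Dimensional analysis then gives $s_X=O(G_Fm^5)$.

\subsection{Joining the wings}

For a subgraph with parts in both wings we take the product of the two counterterms. The renormalized diagram is then the product of the renormalized wings.

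Each operator has the form $n\,(\bar u\Gamma_1d)(\bar u\Gamma_2d)(\bar e\Gamma_3e^c)$, with $n=8$ for $\epsilon_{1,2,3}$ and $n=4$ for $\epsilon_{4,5}$. Its fields can be split into two triples in four ways: there are two pairings of the quarks and two assignments of the electrons. The two assignments give equal terms because $\Gamma_3C$ is antisymmetric. The direct pairing, which keeps each current intact, thus gives
\begin{equation}
2n\,\bar\nu_L\,w[\Gamma_1]\,\Gamma_3\,C\,w[\Gamma_2]^TC^{-1}\nu_L^c\equiv2nB\,\bar\nu_L\nu_L^c\,.
\end{equation}
By Eqs.~\eqref{eq:mass} and \eqref{eq:L}, it contributes $-2nB\,\epsilon\,G_F^2/m_p$ to $\delta m_\nu$.

The map $w\mapsto Cw^TC^{-1}$ reverses the signs of $\gamma^\mu$ and $\sigma^{\mu\nu}$. With $\sigma^{\mu\nu}\sigma_{\mu\nu}=12$ and $\gamma^\mu\gamma^\nu\sigma_{\mu\nu}=-12i$, we find
\begin{equation}\label{eq:B}
\begin{array}{c|ccccc}
 &J_X^\mu J_{\mu Y}j_L&J_XJ_Yj_R&J_Y^{\mu\nu}J_{\mu\nu Y}j_R&J_X^\mu J_{\mu\nu Y}j^\nu&J_X^\mu J_Yj_\mu\\[2pt]\hline
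B&-4a_Xa_Y&s_Xs_Y&-12t_Y^2&12i\,a_Xt_Y&4a_Xs_Y
\end{array}
\end{equation}
In all other cases the projector $\Gamma_3$ gives $B=0$.

In the crossed pairing the two $d$ fields are exchanged. There is one color trace instead of two, which gives a relative factor $1/N_c$. The spinor structure reduces to the direct one through the Fierz identities for anticommuting fields:
\begin{align}
J_YJ_Y&\to-\tfrac12J_YJ_Y-\tfrac18J_Y^{\mu\nu}J_{\mu\nu Y}\,,&
J_LJ_R&\to-\tfrac12J_L^\mu J_{\mu R}\,,\nonumber\\
J_Y^{\mu\nu}J_{\mu\nu Y}&\to-6J_YJ_Y+\tfrac12J_Y^{\mu\nu}J_{\mu\nu Y}\,,&
J_L^\mu J_{\mu R}&\to-2J_LJ_R\,,\nonumber\\
J_{\nu X}J_Y&\to-\tfrac12J_{\nu X}J_Y+\tfrac{i}2\eta\,J_X^\mu J_{\mu\nu Y}\,,&
J_X^\mu J_{\mu X}&\to J_X^\mu J_{\mu X}\,,\label{eq:fierz}\\
J_X^\mu J_{\mu\nu Y}&\to\tfrac12J_X^\mu J_{\mu\nu Y}-\tfrac{3i}2\eta\,J_{\nu X}J_Y\,.\nonumber
\end{align}
Here $\eta=+1$ for $X=Y$ and $\eta=-1$ otherwise. Adding the two pairings for $N_c=3$ gives the complete four-loop mass:
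\begin{align}
\frac{m_p}{G_F^2}\,\delta m_\nu={}&\frac{256}3\sum_X\epsilon_3^{XXL}a_X^2+\Big(64\,\epsilon_3^{LRL}-\frac{32}3\epsilon_1^{LRL}\Big)a_La_R+\big(224\,\epsilon_2^{RRR}-8\,\epsilon_1^{RRR}\big)t_R^2\nonumber\\
&+\sum_X\big(16\eta\,\epsilon_5^{XR}-112i\,\epsilon_4^{XR}\big)a_Xt_R+\sum_{X,Y}\Big(16i\eta\,\epsilon_4^{XY}-\frac{80}3\epsilon_5^{XY}\Big)a_Xs_Y\nonumber\\
&+\sum_Y\Big(32\,\epsilon_2^{YYR}-\frac{40}3\epsilon_1^{YYR}\Big)s_Y^2+\Big(\frac{32}3\epsilon_3^{LRR}-16\,\epsilon_1^{LRR}\Big)s_Ls_R\,.\label{eq:master}
\end{align}
In each term, $\eta$ refers to the two superscripts of the coupling it multiplies.

The operators fall into three groups. The six couplings $\epsilon_1^{XXL}$, $\epsilon_2^{XXL}$ and $\epsilon_3^{XXR}$ do not appear. Since Eq.~\eqref{eq:master} uses only the form \eqref{eq:form}, they give no four-loop mass for any values of the fermion masses. The zero found in \cite{DLM} is one of these. Eight more couplings enter only through the suppressed scalar wings. The remaining ten are listed in Table~\ref{tab}.

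A different subtraction scheme changes the counterterms by finite amounts. The added diagrams contain at most three loops, namely a wing times a one-loop integral, and so at most $\lambda^3$. The coefficient of $\lambda^4$ in every entry of the table is therefore scheme independent.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{llrc}
\hline
Coupling&Operator&$\delta m_\nu\big/(\epsilon\,\kappa^2G_F^2/m_p)$&$|\delta m_\nu/\epsilon|$ [eV]\\
\hline\hline
$\epsilon_2^{RRR}$&$J_R^{\mu\nu}J_{\mu\nu R}j_R$&$896\,m_d^2M_W^4$&$1.3\times10^{-3}$\\
$\epsilon_4^{LR}$&$J_L^\mu J_{\mu\nu R}j^\nu$&$-224i\,m_em_dM_W^4$&$6.0\times10^{-5}$\\
$\epsilon_1^{RRR}$&$J_RJ_Rj_R$&$-32\,m_d^2M_W^4$&$4.5\times10^{-5}$\\
$\epsilon_5^{LR}$&$J_L^\mu J_Rj_\mu$&$-32\,m_em_dM_W^4$&$8.5\times10^{-6}$\\
$\epsilon_3^{LLL}$&$J_L^\mu J_{\mu L}j_L$&$\frac{256}3\,m_e^2M_W^4$&$4.3\times10^{-6}$\\
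$\epsilon_4^{RR}$&$J_R^\mu J_{\mu\nu R}j^\nu$&$-672i\,m_em_um_d^2M_W^2$&$9.0\times10^{-14}$\\
$\epsilon_5^{RR}$&$J_R^\mu J_Rj_\mu$&$96\,m_em_um_d^2M_W^2$&$1.3\times10^{-14}$\\
$\epsilon_3^{LRL}$&$J_L^\mu J_{\mu R}j_L$&$192\,m_e^2m_um_dM_W^2$&$4.9\times10^{-15}$\\
$\epsilon_1^{LRL}$&$J_LJ_Rj_L$&$-32\,m_e^2m_um_dM_W^2$&$8.1\times10^{-16}$\\
$\epsilon_3^{RRL}$&$J_R^\mu J_{\mu R}j_L$&$768\,m_e^2m_u^2m_d^2$&$9.8\times10^{-24}$\\
\hline
\end{tabular}
\caption{The ten leading four-loop masses. The last column uses $\mu=1$~TeV, $g=0.652$, $|V_{ud}|=0.974$ and $M_W=80.4$~GeV, so that $|\kappa|=1.79\times10^{-4}$, together with the weak-scale masses $m_u=1.2$~MeV and $m_d=2.7$~MeV. Subleading logarithms depend on the scheme and QCD running is not included, so this column should be read as orders of magnitude.}\label{tab}
\end{table}

\subsection{Comparison with earlier results and implications}

For the operator studied in \cite{DLM,Duerr,LZZ}, our result is
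\begin{equation}\label{eq:RR}
\delta m_\nu=432\,\frac{g^4V_{ud}^{*2}\,G_F^2\,\epsilon_3^{RRL}\,m_e^2m_u^2m_d^2}{(16\pi^2)^4\,m_p}\left(\frac{\lambda^2}2+\frac{\pi^2}6\right)^2 .
\end{equation}
It differs from the expression in \cite{DLM,LZZ} in three respects.

First, without the Goldstone term in Eq.~\eqref{eq:prop}, the leading logarithm of each wing carries $(3+\xi)/4$ in place of $3/4$. The $W$ diagram alone therefore depends on the gauge.

Second, the color sums give a factor $N_c(N_c+1)/2=6$. Undoing these two changes turns $432$ into $432\cdot\frac{16}9\cdot\frac16=128$. This is the prefactor of \cite{DLM}, which checks our normalization.

Third, those papers square the unrenormalized two-loop integral in $4-\varepsilon$ dimensions and discard the poles. The leading singularity of that integral is $2e^{\varepsilon\lambda}/\varepsilon^2$. The discarded poles thus contain $\ln M_W$, which no local counterterm can supply, and the finite part begins with $\frac83\lambda^4$. Including the counterterm of the quark loop gives instead, for each wing,
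\begin{equation}
\frac{2e^{\varepsilon\lambda}}{\varepsilon^2}-\frac{4e^{\varepsilon\lambda/2}}{\varepsilon^2}=-\frac2{\varepsilon^2}+\frac{\lambda^2}2+O(\varepsilon)\,.
\end{equation}
The pole is now local, and the finite part agrees with the leading term of $F$.

These three effects partly compensate. With the inputs of \cite{LZZ} ($\epsilon_3=1.5\times10^{-8}$, $\mu=100$~MeV, $m_u=2.3$~MeV, $m_d=4.8$~MeV), Eq.~\eqref{eq:RR} happens to give $7\times10^{-29}$~eV as well. However, $\mu$ is the scale at which the other couplings vanish, so it should lie near the heavy physics that generates the operator. Keeping $\epsilon_3=1.5\times10^{-8}$ for comparison, the inputs of Table~\ref{tab} give
\begin{equation}
|\delta m_\nu|\simeq1.5\times10^{-31}\ \text{eV}\quad(J_R^\mu J_{\mu R}j_L)\,,\qquad
|\delta m_\nu|\simeq6\times10^{-14}\ \text{eV}\quad(J_L^\mu J_{\mu L}j_L)\,.
\end{equation}
The two operators have the same $0\nu\beta\beta$ rate for equal couplings \cite{Pas}, yet their masses differ by
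\begin{equation}
\left(\frac{M_W^2}{3m_um_d}\right)^2\simeq4\times10^{17}.
\end{equation}
The operator studied so far gives the smallest of the ten masses. The value $10^{-28}$~eV is therefore not an upper bound on the black box mass.

The scaling of $a_L$ and $t_R$ agrees with the estimates of Ito and Pr\'ezeau \cite{Ito}, who studied two-loop graphs of the same form as one wing for non-standard single beta decay. They assign the same size to scalar currents, for which the term of order $M_W^2$ cancels in our gauge-invariant setting. A related two-loop mass, induced by a $WWe_Re_R$ vertex, is discussed in \cite{Aguila}.

All entries remain far too small to explain the observed oscillations, so this conclusion of \cite{DLM} holds at four loops for the whole of Eq.~\eqref{eq:L}. The larger entries matter if neutrinos are mainly Dirac particles. A state of mass $m_i$ is then split by $\delta m_i^2=2m_i|U_{ei}|^2|\delta m_\nu|$ \cite{KL}. Take $m_i=0.01$~eV, $|U_{ei}|^2=0.3$ and the smaller coupling $\epsilon_3^{LLL}=10^{-9}$. This gives $\delta m_i^2\simeq3\times10^{-17}\ \text{eV}^2$, or an oscillation length of about 30~pc at 10~MeV, well below the distance to a typical Galactic supernova. For the same value of $\epsilon_3^{RRL}$, the length far exceeds the Hubble radius.

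These results concern the black box contribution, not the total Majorana mass. A specific model adds matching terms, which are often larger \cite{dGJ,dGHKS,Helo,Esser} and could also cancel it. A model may further generate $SU(2)_L$ partners of Eq.~\eqref{eq:L} that contain neutrinos, and their contributions must be added. We have not calculated five-loop terms, which may be the leading ones for the fourteen operators outside Table~\ref{tab}.

\section{Black box mass from the QCD vacuum}

Eq.~\eqref{eq:RR} vanishes for massless quarks, and massive quarks are among the usual assumptions of the theorem \cite{Takasugi,DLM}. The QCD vacuum, however, also flips chirality. Neutrino masses from the quark condensate are known for operators that already contain two neutrinos \cite{condensate}. Here we calculate the corresponding effect for the black box operator $J_R^\mu J_{\mu R}j_L$.

Set $m_u=m_d=0$. The rotation $u_R\to e^{i\theta}u_R$, $d_R\to e^{-i\theta}d_R$ is then a symmetry of the standard model Lagrangian. The operator is charged under it, while $\bar\nu_L\nu_L^c$ is not. To first order in $\epsilon_3^{RRL}$, perturbation theory therefore gives neither a mass nor a mass counterterm, at any number of loops. Any mass comes from the spontaneous breaking of this symmetry.

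The hadronic part of the diagram is a correlator of four color-singlet currents. At large $N_c$, its disconnected part is of order $N_c^2$, while its connected part, which includes the crossed pairing, is of order $N_c$ \cite{tHooft}. To leading order in $1/N_c$, Eqs.~\eqref{eq:wing} and \eqref{eq:B} thus hold with the full QCD two-point function, and
\begin{equation}\label{eq:largeN}
\delta m_\nu=64\,\frac{G_F^2}{m_p}\,\epsilon_3^{RRL}\,a_R^2\,\big[1+O(1/N_c)\big]\,.
\end{equation}

Both currents in the two-point function are conserved, so we can write $\Pi^\beta[\gamma^\mu P_R]=-T^{\beta\mu}f(Q^2)$. In the notation of \cite{KPR}, $f=-Q^2\Pi_{LR}/2$. We use three established properties of this function in the chiral limit:
\begin{enumerate}
\item $f(0)=F_\pi^2/2$ with $F_\pi\simeq92$~MeV, and $f$ falls like $Q^{-4}$ up to logarithms (Weinberg's sum rules \cite{Weinberg,KPR}).
\item $f(Q^2)\geq0$ for all $Q^2\geq0$ (Witten's inequality \cite{Witten}).
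\item To first order in the fine-structure constant $\alpha$, the sum rule of Das et al.\ \cite{Das} holds:
\begin{equation}\label{eq:das}
\Delta m_\pi^2\equiv m_{\pi^+}^2-m_{\pi^0}^2=\frac{3\alpha}{2\pi F_\pi^2}\int_0^\infty dQ^2\,f(Q^2)\,.
\end{equation}
\end{enumerate}
Eq.~\eqref{eq:wing} becomes
\begin{equation}
a_R=\frac{3g^2V_{ud}^*m_e}{128\pi^2}\int_0^\infty dQ^2\,\frac{Q^2f(Q^2)}{(Q^2+m_e^2)(Q^2+M_W^2)}\,.
\end{equation}
By the first property, the integral converges without subtraction. By the first two, it is strictly positive, so hadronic contributions cannot cancel among themselves.

The integrand may be replaced by $f/M_W^2$, with relative errors of order $m_e^2/m_\rho^2$ and $m_\rho^2/M_W^2$ up to logarithms. The integral is then that of Eq.~\eqref{eq:das}. With $g^2=4\sqrt2G_FM_W^2$,
\begin{equation}\label{eq:achi}
a_R=\frac{\sqrt2\,G_FV_{ud}^*\,m_eF_\pi^2\,\Delta m_\pi^2}{16\pi\alpha}\,,\qquad |a_R|\simeq2.4\times10^{-13}\ \text{GeV}^3 ,
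\end{equation}
where the number uses the measured $\Delta m_\pi^2=1.26\times10^{-3}\ \text{GeV}^2$. Inserting this into Eq.~\eqref{eq:largeN} gives
\begin{equation}\label{eq:chiralmass}
\delta m_\nu=\epsilon_3^{RRL}\,\frac{G_F^4V_{ud}^{*2}\,m_e^2F_\pi^4\,(\Delta m_\pi^2)^2}{2\pi^2\alpha^2\,m_p}\,\big[1+O(1/N_c)\big]\,,\qquad
|\delta m_\nu|\simeq5\times10^{-25}\,|\epsilon_3^{RRL}|\ \text{eV}.
\end{equation}
At this order the mass is finite, non-zero, and independent of the gauge, the scheme and $\mu$. For $\epsilon_3^{RRL}=1.5\times10^{-8}$ it is $8\times10^{-33}$~eV. The $1/N_c$ corrections have not been calculated and may be sizable.

For physical quark masses we give two estimates. The contributions \eqref{eq:achi} and \eqref{eq:wings} to $a_R$ come from different regions, $Q\lesssim1$~GeV and $Q\gtrsim M_W$, and have the same sign. At $\mu=1$~TeV the first is about a quarter of the second, and adding them raises the mass from $1.5\times10^{-31}$~eV to roughly $2\times10^{-31}$~eV. For the scalar wings, keeping only the pion pole in Eq.~\eqref{eq:wing} gives the chiral logarithm
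\begin{equation}
|s_X|\sim\frac{\sqrt2\,G_FF_\pi^2m_\pi^4}{16\pi^2(m_u+m_d)}\,\ln\frac{m_\rho^2}{m_\pi^2}\sim3\times10^{-10}\ \text{GeV}^3 .
\end{equation}
The terms with $s_X$ in Eq.~\eqref{eq:master} then contribute at most about $10^{-12}|\epsilon|$~eV. Since $|t_R|\simeq6\times10^{-3}\ \text{GeV}^3$, they leave Table~\ref{tab} unchanged.

\section{Summary}

We have treated the short-distance and the hadronic contributions to the neutrino mass of the Schechter--Valle theorem.

The first part gave the gauge-independent, renormalized four-loop mass for all 24 point-like operators. Six give exactly zero, eight contribute only through suppressed scalar wings, and ten are given in closed form. For equal couplings these ten span twenty orders of magnitude, and the one operator with a previously calculated non-zero mass lies at the bottom of the range.

The second part showed that, to leading order in $1/N_c$, this operator generates a Majorana mass even for massless quarks. That mass needs no subtraction and is determined by the pion decay constant and the electromagnetic pion mass difference.

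\end{document}
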